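\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\begin{document}
\title{Matchings with few colors in edge-colored complete graphs and hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gy\'arf\'as, S\'ark\"ozy and Selkow asked how large a matching with at most $s$ colors must exist in every $t$-coloring of the edges of $K_n$. We solve this problem asymptotically in $t$, for all $s$ and also for $r$-uniform hypergraphs: the answer is $(1+o(1))\min\{s/t,1/r\}n$ edges. They also asked whether the Cockayne--Lorimer coloring is extremal for two-colored matchings. We show that it is not extremal for any $s\ge2$, although for fixed $s$ it falls short by an amount exponentially small in $t$. For $s=2$ and every large $t$ we find the exact leading coefficient: the answer is $2n/(t+1+2^{2-t})+O_t(\sqrt n)$.
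\end{abstract}
\maketitle

\section{Introduction}

Given an edge-coloring of a graph or hypergraph, we call a matching \emph{$s$-colored} if at most $s$ colors occur on its edges. For $1\le s\le t$, let $\nu^r_s(n,t)$ be the largest $k$ such that every $t$-coloring of the complete $r$-uniform hypergraph $K^r_n$ has an $s$-colored matching with $k$ edges. We omit the superscript when $r=2$. Gy\'arf\'as, S\'ark\"ozy and Selkow \cite{GSS} posed the problem of finding $\nu_s(n,t)$; for the hypergraph version see \cite{GS,Terpai}.

Cockayne and Lorimer \cite{CL} showed that $\nu_1(n,t)=n/(t+1)+O(1)$. Alon, Frankl and Lov\'asz \cite{AFL} extended this to $\nu^r_1(n,t)=n/(t+r-1)+O(1)$.

The case $s=t-1$ concerns polychromatic colorings, in which every matching of a given size receives every color. For graphs it was settled in \cite{GSS}. Axenovich \emph{et al.} \cite{Ax} and Goldwasser and Hansen \cite{GH} showed, by recoloring at a vertex of maximum monochromatic degree, that optimal polychromatic colorings for matchings can be taken to be ordered. Terpai \cite{Terpai} treated $r=t=3$, $s=2$. Buci\'c and Khamseh \cite{BK} solved the corresponding problem for paths, and named the matching problem as the first step towards general $s$.

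Much less is known for $1<s<t-1$. Merging the colors into $\lceil t/s\rceil$ groups and applying \cite{CL} gives about $n/(\lceil t/s\rceil+1)$ edges, which for $s=t/2$ covers only two thirds of the vertices. Gy\'arf\'as and S\'ark\"ozy \cite{GS} proved that $\nu_2(n,4)=(3/8+o(1))n$. For $s=2$ and $t=5$, the authors of \cite{GSS} found two colorings with ratio $1/3$. For $t=6$ they asked whether the Cockayne--Lorimer coloring, with ratio $2/7$, is extremal.

In this paper we determine $\nu_s^r(n,t)$ asymptotically in $t$ for all $s$ and $r$, answer this question in the negative, and find the true ratio for $s=2$ and large $t$. The guiding idea, taken from \cite{GH}, is that a good coloring is forced to be ordered. In our setting we can order all but a small part of the vertex set. The exact answer is then decided inside that part.

We state the results in Section \ref{main} and introduce a weighted form of the problem in Section \ref{defs}. Section \ref{order} contains the ordering lemmas and Section \ref{col} the colorings. Theorems \ref{hyper} and \ref{graph} are proved in Sections \ref{phyper} and \ref{pgraph}, and Theorems \ref{fixed} and \ref{two} in Section \ref{lemmas}. Section \ref{conj} lists what remains open.

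\section{Main Results}\label{main}

The colors are always $0,1,\dots,t-1$. As in \cite{GH}, a coloring is \emph{ordered} if the vertices can be arranged from left to right so that the color of each edge depends only on its leftmost vertex. It is described by a sequence of \emph{blocks}: intervals of vertices, each with one color. It is \emph{simply-ordered} if no color has two blocks. The Cockayne--Lorimer coloring is simply-ordered, with block sizes essentially $p,\dots,p,2p$. It shows that $\nu_s(n,t)\le sn/(t+1)+O_t(1)$.

Our first two theorems hold for every $s$.

\begin{theorem}\label{hyper}
For every $r\ge2$ and $\varepsilon>0$ there are $t_0$ and $n_0$ such that, if $t\ge t_0$, $n\ge n_0$ and $1\le s\le t$, then
\[
(1-\varepsilon)\min\Big\{\frac st,\frac1r\Big\}\,n\le\nu^r_s(n,t)\le\min\Big\{s\Big\lceil\frac nt\Big\rceil,\frac nr\Big\}.
\]
\end{theorem}

Thus about $t/r$ colors suffice for an almost perfect matching, and substantially fewer do not. For graphs we have explicit bounds.

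\begin{theorem}\label{graph}
If $t/2\le s<t$, then every $t$-coloring of $K_n$ has an $s$-colored matching which misses at most $1+(n-1)/(4s-2t+3)$ vertices. For all $n$ and $1\le s\le t$,
\[
\nu_s(n,t)\ge\Big(1-\frac3{\sqrt t}\Big)\min\Big\{\frac st,\frac12\Big\}(n-1).
\]
\end{theorem}

The remaining theorems compare $\nu_s(n,t)$ with $sn/(t+1)$.

\begin{theorem}\label{upper}
If $2\le s<t$, then $\nu_s(n,t)\le\dfrac{sn}{t+1+2^{2-t}}+O_t(1)$.
\end{theorem}

For $s=2$ this gives $16/49<1/3$ when $t=5$ and $32/113<2/7$ when $t=6$. So the colorings proposed in \cite{GSS} for these cases are not extremal.

\begin{theorem}\label{fixed}
For every $s\ge2$ there is a constant $C_s$ such that, for all sufficiently large $t$,
\[
\nu_s(n,t)\ge\frac{sn}{t+1+C_s2^{-t/(s-1)}}-O_t(\sqrt n).
\]
\end{theorem}

\begin{theorem}\label{two}
For all sufficiently large $t$, $\nu_2(n,t)=\dfrac{2n}{t+1+2^{2-t}}+O_t(\sqrt n)$.
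\end{theorem}

\section{Definitions}\label{defs}

For a set $S$ of colors, $G_S$ is the spanning subgraph of $K_n$ formed by the edges with colors in $S$. We write $a^+=\max\{a,0\}$, and $[P]$ is $1$ if the statement $P$ holds and $0$ otherwise.

\begin{theorem}[Tutte--Berge formula \cite{Berge}]\label{TB}
Every graph $G$ has a vertex set $X$ such that a maximum matching has $|X|+\sum_K\lfloor|K|/2\rfloor$ edges, where $K$ runs over the components of $G-X$. In particular, if a maximum matching misses $D$ vertices, then $G-X$ has $|X|+D$ odd components.
\end{theorem}

A \emph{weighted coloring} consists of a finite set $V$, a positive weight $\mu(x)$ for each $x\in V$, and a color $\varphi(xx')$ for each unordered pair of vertices. This includes a \emph{loop color} $\varphi(xx)$ at each vertex. We write $\int_Xf=\sum_{x\in X}\mu(x)f(x)$ and $\int f=\int_Vf$.

A \emph{cover} of a set $S$ of colors is a function $w\colon V\to\{0,\frac12,1\}$ with $w(x)+w(x')\ge1$ whenever $\varphi(xx')\in S$. In particular, $w(x)\ge\frac12$ if the loop color of $x$ is in $S$. The weighted coloring is \emph{$s$-light} if every set $S$ of $s$ colors has a cover with $\int w\le s$. We then fix, for each such $S$, a cover $w_S$ for which $\int w_S$ is minimum.

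Half-integral relaxations of the problem were also used in \cite{GS}. The next lemma is the form we need.

\begin{lem}\label{reduce}
Let $\beta\ge t+1$. If every $s$-light weighted $t$-coloring has $\mu(V)\le\beta$, then $\nu_s(n,t)\ge sn/\beta-O_t(\sqrt n)$.
\end{lem}

\begin{proof}
Take a $t$-coloring of $K_n$ whose largest $s$-colored matching has $k$ edges. For each $s$-set $S$, let $X_S$ be given by Theorem \ref{TB} for $G_S$. Call a component of $G_S-X_S$ \emph{small} if it has at most $\sqrt n$ vertices. Let $w_S$ be $1$ on $X_S$, $0$ on the small components and $\frac12$ on the others. There are at most $\sqrt n$ of the others, so $\sum_xw_S(x)\le k+\sqrt n$.

Group the vertices into classes according to the vector $(w_S(x))_S$, and discard the classes with at most $2^t\sqrt n+1$ vertices. This discards $O_t(\sqrt n)$ vertices. For any two remaining classes, possibly equal, we can choose distinct representatives $x,x'$ which do not lie in a common small component for any $S$. Give the pair of classes the color of $xx'$. If this color is in $S$, then $x$ or $x'$ is in $X_S$, or both lie in one component which is not small. Hence $w_S(x)+w_S(x')\ge1$.

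Weight each class by its size times $s/(k+\sqrt n)$. The result is $s$-light, so $s(n-O_t(\sqrt n))\le\beta(k+\sqrt n)$.
\end{proof}

\section{Ordering Lemmas}\label{order}

The first lemma compares the obstructions belonging to disjoint sets of colors. Its argument comes from \cite[Section 3]{GSS}.

\begin{lem}\label{compare}
Let $T,T'$ be disjoint sets of colors in a coloring of $K_n$. Suppose the vertices outside $X$ are partitioned into at least $|X|+D$ nonempty parts, with all edges between different parts colored from $T$. Suppose the same holds for $X'$ and $T'$. Then $|X|$ and $|X'|$ differ by at least $D-1$.
\end{lem}

\begin{proof}
No two vertices outside $X\cup X'$ are separated by both partitions. If the first partition separates two of them, $u$ and $v$, then it separates every other one from $u$ or from $v$. In that case they all lie in one part of the second partition. So by symmetry we may assume that they all lie in one part of the first. All its other parts are contained in $X'$, whence $|X'|\ge|X|+D-1$.
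\end{proof}

In the rest of this section and in Section \ref{lemmas} we make the following \emph{standing assumptions}. The integer $s\ge2$ is fixed, $t$ is sufficiently large, and we are given an $s$-light weighted $t$-coloring with
\[
\gamma:=\mu(V)-(t+1)>0 .
\]
The letter $S$ denotes an $s$-set of colors. Implicit constants depend only on $s$.

Call a vertex $x$ \emph{$c$-full} if $w_S(x)=1$ for every $S\ni c$. All edges at such a vertex could be recolored $c$ without spoiling any cover. The full vertices therefore play the role of the set $X$ in the $X$-ordered colorings of \cite{GH}. Partition the full vertices into sets $P_c$, with every vertex of $P_c$ being $c$-full, and let $W$ be the set of remaining vertices. Put $q_c=(1-\mu(P_c))^+$ and $q(S)=\sum_{c\in S}q_c$.

\begin{lem}\label{full}
We have $\mu(W)\le5s^2$, $\sum_cq_c=O(1)$, and $\int_Ww_S\le q(S)$ for every $S$.
\end{lem}

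\begin{proof}
The set where $w_S>0$ has weight at most $2s$. So if the neighbors of $x$ in color $c$ have weight more than $2s$, then $x$ is $c$-full. Thus all monochromatic degrees of vertices of $W$ are at most $2s$.

Cover the colors by $\lceil t/s\rceil$ sets $S_j$. Every full vertex has $\sum_jw_{S_j}\ge1$, so
\[
\sum_j\int_Ww_{S_j}\le t+s-\mu(V\setminus W)\le\mu(W)+s.
\]
Each ordered pair $x,x'\in W$ has its color in some $S_j$, and then $w_{S_j}(x)+w_{S_j}(x')\ge1$. Summing over the pairs with weights $\mu(x)\mu(x')$ gives
\[
\mu(W)^2\le2\cdot2s^2\sum_j\int_Ww_{S_j}\le4s^2(\mu(W)+s).
\]
Hence $\mu(W)\le4s^2+s\le5s^2$.

Let $p_c=1-\mu(P_c)$. Then $0\le\int_Ww_S\le\sum_{c\in S}p_c\le q(S)$. In particular at most $s-1$ of the $p_c$ are negative, and each is at least $1-s$. Since $\sum_cp_c\le\mu(W)$, we get $\sum_cq_c=O(1)$.
\end{proof}

Next we find a vertex which behaves like a vertex of the last block. Let
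\[
N=\binom{t-1}{s-1},\qquad F(x)=\frac1N\sum_Sw_S(x).
\]
Then $\int F\le t$. Also $F\ge\frac12$ everywhere, because of the loops, and $F\ge1$ outside $W$. Choose $y$ to minimize $F$, and rename the colors so that its loop color is $0$. For any vertex $x$ with loop color $0$ we have $w_S(x)\ge\frac12[0\in S]$. We call $S$ \emph{exceptional for $x$} if this inequality is strict. Let $B_c=\{x\in W:\varphi(xy)=c\}$ and $B=B_0$.

\begin{lem}\label{last}
The vertex $y$ lies in $B$, and the following hold.
\begin{enumerate}
\item[(a)] $F(y)=\frac12+O(1/t)$, and $y$ has $O(t^{s-2})$ exceptional sets.
\item[(b)] $\int(F-1)^+=O(1/t)$.
\item[(c)] $\mu(B)=2+O(1/t)$ and $\int_B\min\{F-\frac12,\frac12\}=O(1/t)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $w_S(y)=\frac12[0\in S]+e_S$ and $\theta=\frac2N\sum_Se_S$. Then $F(y)=(1+\theta)/2$, and at most $\theta N$ sets are exceptional for $y$. We have
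\begin{equation}\label{mass}
\int_W(1-F)^+\ge\int(1-F)\ge1+\gamma.
\end{equation}
So $F(y)\le1-1/(5s^2)$ by Lemma \ref{full}. Hence $y\in B$ and $1-\theta\ge2/(5s^2)$.

Fix a color $c$. At least $N/(5s^2)$ sets $S\ni c$ are not exceptional for $y$ and, if $c\ne0$, do not contain $0$. Moreover
\begin{equation}\label{avg}
\sum_{S\ni c}q(S\setminus\{c\})\le\binom{t-2}{s-2}\sum_bq_b=O(N/t).
\end{equation}
So one of these sets has $q(S)\le q_c+O(1/t)$. If $c=0$, its cover is at least $\frac12$ on $B$. If $c\ne0$, its cover equals $1$ on $B_c$. By Lemma \ref{full},
\begin{equation}\label{sizes}
\mu(B)\le2+O(1/t),\qquad\mu(B_c)\le q_c+O(1/t)\quad(c\ne0).
\end{equation}

Let $g_c=\frac1N\sum_{S\ni c}w_S(y)$, so that $\sum_cg_c=sF(y)\le s$. If $x\in B_c$, then $w_S(x)\ge1-w_S(y)$ for all $S\ni c$, so $1-F(x)\le g_c$. Therefore
\begin{align*}
\int_{W\setminus B}(1-F)^+&\le\sum_{c\ne0}q_cg_c+O(1/t)\\
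&=\frac1{2N}\sum_{S\ni0}q(S\setminus\{0\})+\frac1N\sum_Se_S\,q(S\setminus\{0\})+O(1/t).
\end{align*}
The first term is $O(1/t)$ by \eqref{avg}. For the second we use
\[
q(S)\le1+\sum_{\{a,b\}\subseteq S}q_aq_b .
\]
This is multilinear in the variables $q_c\in[0,1]$, and it holds when all of them are $0$ or $1$. As $e_S\le1$, the second term is at most $\frac\theta2+\frac1N\binom{t-2}{s-2}(\sum_cq_c)^2$. Thus
\begin{equation}\label{outside}
\int_{W\setminus B}(1-F)^+\le\frac\theta2+O(1/t).
\end{equation}
On $B$ we have $1-F\le(1-\theta)/2$ by the choice of $y$. Combining this with \eqref{mass}, \eqref{sizes} and \eqref{outside},
\[
1+\gamma\le\int(1-F)^+\le1-\frac\theta2+O(1/t).
\]
So $\theta=O(1/t)$, which gives (a). Part (b) follows from $\int(F-1)^+=\int(1-F)^+-\int(1-F)$. Finally, \eqref{mass} and \eqref{outside} give
\[
\tfrac12\mu(B)-\int_B\min\{F-\tfrac12,\tfrac12\}=\int_B(1-F)^+\ge1-O(1/t),
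\]
and (c) follows from \eqref{sizes}.
\end{proof}

\section{Ordered Colorings with Small $s$-colored Matchings}\label{col}

\subsection{Equal blocks}\label{equal}
Take the simply-ordered coloring of $K_n^r$ with $t$ blocks of nearly equal size. Every edge meets the block of its own color. So an $s$-colored matching has at most $s\lceil n/t\rceil$ edges. This proves the upper bound in Theorem \ref{hyper}.

\subsection{Split blocks and the proof of Theorem \ref{upper}}
Let $h$ be a positive integer and $p=2^{t-2}h$. Take the ordered coloring whose blocks, from left to right, are
\[
M_1,\dots,M_{t-1},\ Q_{t-1},\dots,Q_1,\ M_0.
\]
Here $M_c$ and $Q_c$ have color $c$, and
\[
|M_c|=p-2^{c-1}h,\quad|Q_c|=2^{c-1}h\quad(1\le c\le t-1),\qquad|M_0|=2p+h.
\]
There are $(t+1)p+h=(t+1+2^{2-t})p$ vertices.

For $c\ne0$, every edge of color $c$ meets $M_c\cup Q_c$. So a matching has at most $p$ edges of color $c$. Also, an edge of color $0$ or $c$ either meets $M_c$ or lies inside $Q_c\cup\dots\cup Q_1\cup M_0$, a set of $2p+2^ch$ vertices. So a matching has at most
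\[
(p-2^{c-1}h)+(p+2^{c-1}h)=2p
\]
edges of these two colors together. As $s\ge2$, every $s$-colored matching has at most $sp$ edges. For general $n$, take the least $h$ giving at least $n$ vertices and delete the extra ones. \qed

\section{Proof of Theorem \ref{hyper} on Hypergraphs}\label{phyper}

A coloring of the $r$-subsets of an ordered set is \emph{canonical with index set} $I\subseteq\{1,\dots,r\}$ if two $r$-sets have the same color exactly when their $i$th elements agree for all $i\in I$.

\begin{theorem}[Erd\H os and Rado \cite{ER}]\label{canon}
For all $r$ and $K$ there is $R$ such that every coloring of the $r$-subsets of an ordered $R$-set, with any number of colors, is canonical on some $K$-subset.
\end{theorem}

\begin{lem}\label{random}
Let $K=rb^2$, and let $K_K^r$ be canonically colored with $I\ne\emptyset$. Keep each color independently with probability $1/r$. As $b\to\infty$, with probability $1-o(1)$ the kept edges contain a matching which misses $o(K)$ vertices.
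\end{lem}

\begin{proof}
Suppose $|I|\ge2$, and let $u=\lceil K^{2/3}\rceil$. Any $u$ vertices span at least $\binom{u-r+2}2$ colors. So the probability that some $u$ vertices span no kept edge is at most $2^K(1-1/r)^{\binom{u-r+2}2}=o(1)$. When this does not happen, a maximal matching of kept edges misses fewer than $u$ vertices.

Suppose $I=\{i\}$. Split the vertices into $b$ intervals of length $rb$, and call all but the first and last \emph{inner}. A vertex of an inner interval is \emph{active} if the edges having it as $i$th vertex are kept. These events are independent and have probability $1/r$. By Chernoff's bound, with probability $1-o(1)$ every inner interval has at least $b'=\lfloor b-b^{2/3}\rfloor$ active vertices.

Choose $b'$ active vertices in each inner interval. From the unchosen vertices of every interval, set aside $(i-1)b'$ for the next interval and another $(r-i)b'$ for the previous one. Extend each chosen vertex to an edge by $i-1$ vertices from the interval before it and $r-i$ from the interval after it, using each vertex once. These edges are kept, and they cover $rb'(b-2)=(1-o(1))K$ vertices.
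\end{proof}

We now prove the lower bound in Theorem \ref{hyper}. Let $\eta>0$ be small. Choose $K\ge2r$ so that the expected number of missed vertices in Lemma \ref{random} is at most $\eta K$. Take $R$ from Theorem \ref{canon} and let $\delta=\frac14\binom Rr^{-2}$. Fix a $t$-coloring of $K_n^r$ and an ordering of its vertices. While the set $U$ of remaining vertices has $|U|>\eta n$, we remove vertices in one of two ways.

\smallskip\noindent\emph{Case 1: some color occupies at least a fraction $\delta$ of the edges in $U$.} Remove a maximal matching of that color in $U$. It meets all those edges, so it covers at least $\delta|U|/r$ vertices. Hence this case occurs at most $r/(\delta\eta)$ times.

\smallskip\noindent\emph{Case 2: there is no such color.} For large $n$, two random disjoint edges in $U$ have the same color with probability at most $2\delta$. Since $2\delta\binom Rr^2<1$, some $R$-subset of $U$ has no two disjoint edges of the same color. It contains a canonical $K$-set, necessarily with $I\ne\emptyset$. Remove this $K$-set.

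\smallskip
Now keep each color independently with probability $1/r$, and take a largest matching of kept edges in each removed $K$-set. By Markov's inequality, with probability at least $\frac12$ these matchings miss at most $2\eta n$ vertices of the $K$-sets. For large $t$, with probability greater than $\frac12$ at most $(1/r+\eta)t$ colors are kept.

Fix an outcome with both properties and add the matchings from Case 1. For large $t$, the resulting matching has at least $(1-3\eta)n/r$ edges and at most $(1/r+2\eta)t$ colors. Its $s$ most frequent colors occur on at least
\[
\frac{1-3\eta}{1+2r\eta}\min\Big\{\frac st,\frac1r\Big\}\,n
\]
edges. Taking $\eta$ small completes the proof. \qed

\section{Proof of Theorem \ref{graph} on Graphs}\label{pgraph}

\begin{theorem}[Lov\'asz \cite{Lov}]\label{kneser}
Let $1\le d\le t/2$. If the $d$-subsets of a $t$-set are labeled so that disjoint sets get different labels, then at least $t-2d+2$ labels are used.
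\end{theorem}

Let $t/2\le s<t$ and $d=t-s$. Let $D$ be the least number of vertices missed by an $s$-colored matching; we may assume $D\ge2$. For each $d$-set $T$ of colors, apply Theorem \ref{TB} to the graph of edges with colors outside $T$. This gives a set $X_T$ whose removal leaves at least $|X_T|+D$ components, and all edges between these components are colored from $T$. In particular $2|X_T|+D\le n$.

Label $T$ by $\lfloor|X_T|/(D-1)\rfloor$. By Lemma \ref{compare}, disjoint sets get different labels. So Theorem \ref{kneser} gives
\[
2s-t+2\le1+\frac{n-D}{2(D-1)},
\]
that is, $(4s-2t+3)(D-1)\le n-1$. This is the first assertion.

The second assertion is trivial for $t\le9$. For $t\ge10$, apply the first with $s'=\lceil t/2+\sqrt t/4\rceil<t$. We get an $s'$-colored matching with at least $(1-1/\sqrt t)(n-1)/2$ edges, which suffices if $s\ge s'$. If $s<s'$, keep its $s$ most frequent colors and use $2s'\le t(1+2/\sqrt t)$. \qed

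\section{Main Lemmas and Proofs of Theorems}\label{lemmas}

We return to the standing assumptions of Section \ref{order}. The first lemma shows that the doubling pattern of the blocks $Q_c$ in Section \ref{col} cannot be avoided. It uses the following result.

\begin{theorem}[Daykin and H\"aggkvist \cite{DH}]\label{DH}
Let $b$ divide $\ell$. A $b$-uniform hypergraph on $\ell$ vertices in which every vertex lies in more than $(1-1/b)\binom{\ell-1}{b-1}$ edges has a perfect matching.
\end{theorem}

\begin{lem}\label{double}
Let $z$ be a vertex with loop color $0$ and at most $t^{s-4/3}$ exceptional sets. Let $U_1,\dots,U_m$, where $m\ge2$, be disjoint $(s-1)$-sets of nonzero colors such that no $U_i\cup\{0\}$ is exceptional for $z$. Then $\gamma\le(s-1)2^{1-m}$.
\end{lem}

\begin{proof}
Let $A_c=\{x\in V:\varphi(xz)=c\}$ and $A(U)=\bigcup_{c\in U}A_c$.

\begin{claim}\label{R}
For every set $K$ of at least $t-2s$ nonzero colors there is a function $R\ge0$ on $V$ with the following properties.
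\begin{enumerate}
\item[(i)] $\int R\le|K|$, and $R\ge1$ on $A(K)$.
\item[(ii)] If $\varphi(xx')=d\in K$, then $R(x)+R(x')\ge1$.
\item[(iii)] If in addition $x'\in A(K\setminus\{d\})$, then $R(x)+R(x')\ge\frac32$.
\end{enumerate}
\end{claim}

Call a subset of $K$ \emph{clean} if it contains no set exceptional for $z$. For $2s\le b<4s$, at most $t^{b-4/3}=o(t^{b-1})$ of the $b$-subsets are not clean. Remove one clean set of such a size so that the number of remaining colors is divisible by $2s$. By Theorem \ref{DH}, the rest can be partitioned into clean $2s$-sets.

In each part of this partition of $K$, of size $b$ say, give every $s$-subset $S$ the coefficient $\lambda_S=\binom{b-1}{s-1}^{-1}$. The sets containing a given color have total coefficient $1$. Those containing two given colors have total coefficient at most $(s-1)/(b-1)\le\frac12$.

Let $R=\sum\lambda_Sw_S$. Then $\int R\le s\sum\lambda_S=|K|$. Every set used has $w_S(z)=0$, so $w_S=1$ on $A(S)$. This gives (i), and (ii) holds because each $w_S$ is a cover. For (iii), let $x'\in A_c$. The sets containing $c$ contribute at least $1$ to $R(x)+R(x')$, and the sets containing $d$ but not $c$ contribute at least $\frac12$. This proves Claim \ref{R}.

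\medskip
For $1\le i\le m$ let $u_i=w_{U_i\cup\{0\}}$. Since $u_i(z)=\frac12$, we have $u_i\ge\frac12$ on $A_0\cup A(U_i)$. Define
\[
Y_i=\{x\in A(U_i):u_i(x)=\tfrac12\}.
\]
We also use a dummy index $0$, with $U_0=\emptyset$, $u_0(x)=\frac12[x\in A_0]$ and $D_0=\mu(A_0)-2$.

For distinct $i,j\in\{0,\dots,m\}$, let $K_{ij}$ be the set of nonzero colors outside $U_i\cup U_j$. Let $R_{ij}=R_{ji}$ be given by Claim \ref{R} for $K_{ij}$, and put
\[
\Phi_{ij}=u_i+u_j+R_{ij}.
\]
For $i,j\ge1$ we have $\int\Phi_{ij}\le t+1$ and $\int\Phi_{0j}\le t+1+D_0/2$. Thus
\begin{equation}\label{phi}
\int(1-\Phi_{ij})\ge\gamma,\qquad\int(1-\Phi_{0j})\ge\gamma-D_0/2\qquad(i,j\ge1,\ i\ne j).
\end{equation}
Observe that $\Phi_{ij}(x)\ge1$ unless $x\in Y_k$ for some nonzero $k\in\{i,j\}$.

Call an edge $xx'$ \emph{foreign} if $x\in Y_k$ and $x'\in Y_l$ with $k\ne l$, and its color $d$ is not in $\{0\}\cup U_k\cup U_l$.

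\begin{claim}\label{foreign}
If $xx'$ is foreign, then $\Phi_{ij}(x)+\Phi_{ij}(x')\ge2$ for all distinct $i,j\in\{0,\dots,m\}$.
\end{claim}

If neither $k$ nor $l$ is in $\{i,j\}$, both terms are at least $1$. If $\{k,l\}=\{i,j\}$, then $u_k(x)+u_l(x')=1$ and $d\in K_{ij}$, so we may use (ii).

Otherwise we may assume $k=i$ and $l\notin\{i,j\}$, so that $u_i(x)=\frac12$. If $d\in U_j$, then $u_j(x)+u_j(x')\ge1$ and $R_{ij}(x')\ge1$. If $d\notin U_j$, then $d\in K_{ij}$ and (iii) applies. This proves Claim \ref{foreign}.

\medskip
We now reduce the weights. First give weight $0$ to every vertex outside $\bigcup Y_k$. Then, as long as some foreign edge has two ends of positive weight, subtract the smaller of the two weights from both. The process ends with weights $\mu'\le\mu$. By the observation above and Claim \ref{foreign}, the inequalities \eqref{phi} still hold when the integrals are taken with $\mu'$.

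Let $Y'_k$ be the set of vertices of $Y_k$ which still have positive weight, and let $y_k=\mu'(Y'_k)$. For distinct $i,k\ge1$, write $i\to k$ if $u_i\ge\frac12$ on all of $Y'_k$.

\begin{claim}\label{tour}
For distinct $i,k\ge1$ we have $i\to k$ or $k\to i$.
\end{claim}

Otherwise there are $x\in Y'_i$ and $x'\in Y'_k$ with $u_k(x)=u_i(x')=0$. Then $u_i(x)+u_i(x')=u_k(x)+u_k(x')=\frac12$. So $xx'$ is foreign, contrary to the choice of $\mu'$. This proves Claim \ref{tour}.

\medskip
For $i\ge1$ put $D_i=y_i-\sum_{k:\,i\to k}y_k$. If $x\in Y'_k$, then
\[
1-\Phi_{ij}(x)\le\tfrac12\big([k=i]+[k=j]-[i\to k]-[j\to k]\big),
\]
where no arrow leaves the index $0$. Summing with the weights $\mu'$ and using \eqref{phi}, we obtain
\begin{equation}\label{pairs}
D_i+D_j\ge2\gamma\qquad\text{for all distinct }i,j\in\{0,\dots,m\}.
\end{equation}

Let $J=\{i\ge1:D_i>0\}$ and $\ell=|J|$. By \eqref{pairs}, $\ell\ge m-1$. If $i\in J$ and $i\to k$, then $y_i>y_k$. So by Claim \ref{tour} we can list $J$ as $i_1,\dots,i_\ell$ with $i_b\to i_a$ whenever $a<b$. Then $y_{i_b}\ge D_{i_b}+\sum_{a<b}y_{i_a}$, and induction gives
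\[
\sum_{i\in J}y_i\ge\sum_{b=1}^\ell2^{\ell-b}D_{i_b}.
\]
The cover $u_{i_\ell}$ is at least $\frac12$ on $A_0$ and on every $Y'_i$ with $i\in J$. Since $\int u_{i_\ell}\le s$,
\begin{equation}\label{final}
2s-2\ge D_0+\sum_{b=1}^\ell2^{\ell-b}D_{i_b}.
\end{equation}

The coefficients on the right of \eqref{final} add up to $2^\ell$, and none exceeds $2^{\ell-1}$. If $\ell=m$, we can therefore group the right side into $2^{m-1}$ sums $D_i+D_j$ with $i\ne j$. If $\ell=m-1$, the omitted index $i$ has $D_i\le0$, so every $D_j$ in \eqref{final} is at least $2\gamma$. In both cases \eqref{pairs} gives $2s-2\ge2^m\gamma$.
\end{proof}

To get the exact constant for $s=2$, we need to use every nonzero color in Lemma \ref{double}.

\begin{lem}\label{pure}
If $s=2$, there is a vertex $z$ with loop color $0$ which has at most $2\sqrt t$ exceptional pairs, none of them containing $0$.
\end{lem}

\begin{proof}
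Here $N=t-1$. Write $w_{ab}$ for $w_{\{a,b\}}$, and put $F_a=\frac1N\sum_{b\ne a}w_{ab}$. Then
\begin{equation}\label{stars}
\sum_aF_a=2F,\qquad F\ge F_a+F_b-1/N\quad(a\ne b).
\end{equation}
Also $F_a(x)\ge\frac12$ if $a$ is the loop color of $x$. Let
\[
L=\{x\in B:F(x)\le\tfrac12+t^{-1/2}\},\qquad Z=\{x\in V:F(x)\ge\tfrac43\}\cup\{x\in B:F(x)\ge\tfrac23\}.
\]
By Lemma \ref{last} we have $y\in L$, $\mu(L)\ge1$ and $\int_ZF=O(1/t)$. In particular $\mu(Z)=O(1/t)$.

Every $x\in B$ has $F_0(x)\ge\frac12-O(1/t)$, since $y$ has only $O(1)$ exceptional pairs. So by \eqref{stars} every vertex of $L$ has loop color $0$. The bound on $F$ then shows that it has at most $2\sqrt t$ exceptional pairs. Hence, for any vertex $x$:
\begin{itemize}
\item if $x$ has an edge of color $c\ne0$ to $L$, then $F_c(x)\ge1-o(1)$;
\item if $x$ has an edge of color $0$ to $L$, then $F_0(x)\ge\frac12-o(1)$.
\end{itemize}
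By \eqref{stars}, at most $3F(x)$ nonzero colors occur between $x$ and $L$.

For $c\ne0$ let $L_c=\{x\in L:w_{0c}(x)=1\}$. Let $Z_c$ be the set of vertices $x$ with $w_{0c}(x)=0$ which have an edge of color $0$ or $c$ to $L$. Resetting $w_{0c}$ to $\frac12$ on $L_c\cup Z_c$ gives another cover of $\{0,c\}$. By the minimality of $w_{0c}$, we get $\mu(L_c)\le\mu(Z_c)$.

We show that $Z_c\subseteq Z$. Let $x\in Z_c$. Its loop color is neither $0$ nor $c$. If $x$ has an edge of color $c$ to $L$, then \eqref{stars} gives $F(x)\ge\frac32-o(1)$. So assume it has an edge of color $0$ to $L$. If $x\in B$, then \eqref{stars} gives $F(x)\ge1-o(1)$. If $x\notin B$, then for some color $b$ either $x$ is $b$-full, or $x\in W$ and $\varphi(xy)=b$. Here $b\ne0$, because $w_{0c}(x)=0$ and $x\notin B$. So $F_b(x)\ge1-o(1)$, and $F(x)\ge\frac32-o(1)$. In every case $x\in Z$.

A vertex $x$ lies in at most $3F(x)+2\sqrt t$ of the sets $Z_c$. Indeed, at most $3F(x)$ of these arise from an edge of color $c$ to $L$. For any others, fix one vertex $x'\in L$ with $\varphi(xx')=0$; then $w_{0c}(x)=0$ makes $\{0,c\}$ exceptional for $x'$. It follows that
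\[
\sum_{c\ne0}\mu(L_c)\le\int_Z(3F+2\sqrt t)=O(t^{-1/2})<\mu(L).
\]
Take any $z\in L$ lying in no $L_c$.
\end{proof}

\subsection{Proof of Theorem \ref{fixed}}
Consider an $s$-light weighted coloring with $\gamma>0$, and let $y$ be as in Lemma \ref{last}. Choose $\lfloor(t-1)/(s-1)\rfloor$ disjoint $(s-1)$-sets $U$ of nonzero colors uniformly at random. By Lemma \ref{last}(a), each $U\cup\{0\}$ is exceptional for $y$ with probability $O(1/t)$. So for some choice only $O(1)$ of them are exceptional. Lemma \ref{double}, with $z=y$ and $m\ge t/(s-1)-O(1)$, gives $\gamma=O(2^{-t/(s-1)})$. Now apply Lemma \ref{reduce}. \qed

\subsection{Proof of Theorem \ref{two}}
The upper bound is Theorem \ref{upper}. For the lower bound, consider a $2$-light weighted coloring with $\gamma>0$. Apply Lemma \ref{double} with the vertex $z$ of Lemma \ref{pure}, $m=t-1$ and $U_i=\{i\}$. This gives $\gamma\le2^{2-t}$, and Lemma \ref{reduce} completes the proof. \qed

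\section{Conjectures}\label{conj}

We have proved Theorem \ref{two} only for large $t$. Its formula fails for $t=3$ and $t=4$, where the ratios are $3/7$ and $3/8$ \cite{GSS,GS}. We expect these to be the only exceptions.

\begin{conj}
The formula of Theorem \ref{two} holds for every $t\ge5$.
\end{conj}

For $3\le s\le t-2$ we have not found the exact leading coefficient. The proof of Theorem \ref{fixed} obtains one doubling from every $s-1$ colors, while the coloring in Section \ref{col} uses one for each color. We believe the coloring is closer to the truth.

\begin{conj}
In Theorem \ref{fixed}, the term $C_s2^{-t/(s-1)}$ can be replaced by $C_s2^{-t}$.
\end{conj}

Finally, we do not expect the error term in Theorem \ref{graph} to be best possible.

\begin{conj}
In Theorem \ref{graph}, the term $3/\sqrt t$ can be replaced by $O((\log t)^C/t)$ for some absolute constant $C$.
\end{conj}

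\end{document}
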